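\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qn}[1]{\genfrac{[}{]}{0pt}{}{#1}{1}}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\begin{document}

\title{An inequality for triple intersection numbers\\ and its application to the Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\geq 3$ and $b\geq 2$. We give an upper bound for the number of non-adjacent pairs among the common neighbours of an edge of $\Gamma$.

We combine this bound with the Terwilliger polynomial to show that the Grassmann graph $J_q(n,D)$, $n\geq 2D\geq 6$, is determined by its intersection array if and only if $n\neq 2D+1$. This settles all cases left open by Metsch in 1995, including the family $J_2(2D+2,D)$.
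\end{abstract}

\section{Introduction}

Let $\Gamma$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\geq 3$ and $b\geq 2$. (The terminology is explained in Section \ref{SectDef}.) For a triangle $xyz$ of $\Gamma$, let $t(x,y,z)$ be the number of common neighbours of $y$ and $z$ at distance $2$ from $x$. These numbers are not determined by the intersection array. For a fixed edge $xy$, their sum over all common neighbours $z$ measures how far these neighbours are from forming a clique. A count of paths shows that this sum is at most $(c_2-1)b_1$.

In Section \ref{SectTriple} we use Terwilliger's balanced set condition \cite{TerIneq} at a pair of vertices at distance $D$, together with his results on kites \cite{TerKite}, to show that
\begin{equation}\label{intro}
\sum_{z\in\Gamma(x)\cap\Gamma(y)} t(x,y,z)\leq b_1\,\frac{c_D-c_{D-1}}{b^{D-2}\,(1+b+\ldots+b^{D-2})}.
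\end{equation}

Gavrilyuk and Koolen \cite{GK15} computed the Terwilliger polynomial of $\Gamma$, which restricts the eigenvalues of the local graphs. In Section \ref{SectLocal} we turn this restriction into a gap for the individual numbers $t(x,y,z)$. When $\Gamma$ has the intersection array of $J_q(2D,D)$, we go on to determine its local graphs, for all $q$ and all $D\geq 3$.

Our motivation is the problem of Bannai and Ito \cite{BI} to classify the $Q$-polynomial distance-regular graphs. A central part of it is to decide which of the known graphs are determined by their intersection arrays, see \cite{Survey}. For the Grassmann graphs, Metsch \cite{Metsch} gave a positive answer apart from a few infinite families. Van Dam and Koolen \cite{vDK} showed that the answer is negative for one of them, namely $J_q(2D+1,D)$.

In Section \ref{SectGrass} we show that this is the only exception: {\it for $n\geq 2D\geq 6$, the graph $J_q(n,D)$ is determined by its intersection array if and only if $n\neq 2D+1$.} The tightest case is $J_2(2D+2,D)$. There (\ref{intro}) lowers the factor $c_2-1=8$ to little more than $6$, and this is just enough to produce large cliques.

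We do not classify the graphs with the intersection array of $J_q(2D+1,D)$.

\section{Definitions and preliminaries}\label{SectDef}

Graphs are finite and simple. Let $\Gamma$ be a connected graph with vertex set $V(\Gamma)$, distance function $d$ and diameter $D$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $x\sim y$ for adjacency. The graph induced on $\Gamma(x):=\Gamma_1(x)$ is the {\it local graph} of $x$. The characteristic vector of a set $S$ is $\chi_S$, that of a single vertex $x$ is $\hat x$, and ${\bf 1}$ and $J$ are the all-ones vector and matrix.

The graph $\Gamma$ is {\it distance-regular} if $p^h_{ij}:=|\Gamma_i(x)\cap\Gamma_j(y)|$ depends only on $i$, $j$ and $h=d(x,y)$. As usual, $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$ and $k=b_0$. It has {\it classical parameters} $(D,b,\alpha,\beta)$ if
\[
c_i=\qn{i}\Big(1+\alpha\qn{i-1}\Big),\qquad b_i=\Big(\qn{D}-\qn{i}\Big)\Big(\beta-\alpha\qn{i}\Big),
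\]
where $\qn{j}=1+b+\ldots+b^{j-1}$. From now on, $\Gamma$ has classical parameters with $D\geq 3$ and $b\geq 2$. We put
\[
r=\qn{D},\qquad a=a_1+1=\beta+\alpha(r-1),
\]
so that $k=\beta r$ and $b_1=k-a=(r-1)(\beta-\alpha)$.

By \cite[Corollary 8.4.2]{BCN}, the smallest eigenvalue of $\Gamma$ is $-r$, and $\Gamma$ is $Q$-polynomial with respect to a primitive idempotent whose $(x,y)$-entry is a non-constant affine function of $b^{-d(x,y)}$. Hence the balanced set condition gives the following.

\begin{theo}[Terwilliger \cite{TerIneq}]\label{balanced}
If $d(x,v)=i\geq 1$, then every vertex $w$ satisfies
\begin{multline*}
\sum_{z\in\Gamma(x)\cap\Gamma_{i-1}(v)}b^{-d(z,w)}-\sum_{z\in\Gamma(v)\cap\Gamma_{i-1}(x)}b^{-d(z,w)}\\
=c_i\,\frac{b^{-1}-b^{1-i}}{1-b^{-i}}\big(b^{-d(x,w)}-b^{-d(v,w)}\big).
\end{multline*}
\end{theo}

For $y,z\in\Gamma(x)$, the {\it triple intersection number} $[i,j,h]$ is $|\Gamma_i(x)\cap\Gamma_j(y)\cap\Gamma_h(z)|$. If $y\sim z$, then
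\[
t(x,y,z)=[2,1,1]=[1,2,1]=[1,1,2]=a_1-1-[1,1,1],
\]
so $t$ is symmetric in its three arguments. We call $y,z$ {\it twins} in $\Gamma(x)$ if $y=z$, or if $y\sim z$ and $t(x,y,z)=0$. This means that they have the same closed neighbourhood in $\Gamma(x)$, so it is an equivalence relation.

The next result is from \cite[Section 3]{GK15}, which builds on \cite{TerKite}. We have substituted $[1,2,2]=b_1-t(x,y,z)$ in (1) and $[1,2,2]=b_1-a+[1,1,1]$ in (2).

\begin{theo}\label{triple}
Let $y,z$ be distinct vertices of $\Gamma(x)$.

$(1)$ If $y\sim z$ and $1\leq i\leq D-1$, then
\[
[i,i+1,i+1]=p^1_{i,i+1}\Big(1-\qn{i}\frac{t(x,y,z)}{b_1}\Big).
\]

$(2)$ If $y\not\sim z$, then
\[
[2,3,3]=p^1_{23}\Big(1+(b+1)\frac{[1,1,1]-a+\alpha b}{b_1}\Big).
\]
\end{theo}

As $p^1_{23}=b_1b_2/c_2$, the coefficient $p^1_{23}(b+1)/b_1$ equals $b_2/(\alpha+1)$.

For a vertex $x$, let $M=M(x)$ be the adjacency matrix of $\Gamma(x)$ plus the identity matrix. Then $M{\bf 1}=a{\bf 1}$. The non-negativity of the Terwilliger polynomial takes the following form.

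\begin{theo}[{\cite[Section 4]{GK15}}]\label{poly}
Every eigenvalue $\eta$ of $M$ on ${\bf 1}^{\perp}$ satisfies
\[
\eta(\eta+b)\big(\eta-\alpha(r-1)\big)(\eta-\beta+\alpha)\leq 0.
\]
\end{theo}

Let $E$ be the orthogonal projection onto the eigenspace of $\Gamma$ for the eigenvalue $-r$. A clique $K$ has at most $\beta+1$ vertices. If equality holds, then $E\chi_K=0$, and $K$ is called a {\it Delsarte clique}, see \cite[Proposition 4.4.6]{BCN}. The entries of $E$ depend only on the distance, and they alternate in sign. So if $u$ is at distance $j$ from a Delsarte clique $K$, the equation $(E\chi_K)_u=0$ shows that $|K\cap\Gamma_j(u)|$ is a number $\varphi_j$ depending only on $j$.

For a prime power $q$ and $n\geq 2D$, the vertices of the {\it Grassmann graph} $J_q(n,D)$ are the $D$-dimensional subspaces of $\mathbb{F}_q^n$. Two of them are adjacent if they meet in dimension $D-1$. This graph has classical parameters $(D,q,q,q\qn{n-D})$, so that $c_i=\qn{i}^2$.

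\begin{lemma}\label{counts}
Let $\alpha=b=q$. Suppose that $\Gamma(x)$ is partitioned by $r$ Delsarte cliques through $x$, and let $u\in\Gamma_i(x)$, $i\geq 1$. Then $\varphi_{i-1}=\qn{i}$, and exactly $\qn{i}$ of these cliques are at distance $i-1$ from $u$.
\end{lemma}
\proof Let $\tau_i$ be the number of these cliques at distance $i-1$ from $u$. Then $c_i=\tau_i\varphi_{i-1}$, and $b_i=(r-\tau_i)(\beta+1-\varphi_i)$ if $i<D$. The claim follows by induction, starting from $\varphi_0=1$.\wbull

\begin{theo}[Ray-Chaudhuri and Sprague \cite{RCS}, {\cite[Theorem 9.3.9]{BCN}}]\label{RCStheo}
Let $q\geq 2$ be an integer, and suppose that a finite connected partial linear space has the following properties:
\begin{itemize}
\item[(i)] every line has at least $q^2+q+1$ points, and every point is on more than $q+1$ lines;
\item[(ii)] a point at distance $1$ from a line $\ell$ is on exactly $q+1$ lines meeting $\ell$;
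\item[(iii)] if two points are at distance $2$, then exactly $q+1$ lines through the first are at distance $1$ from the second.
\end{itemize}
Then $q$ is a prime power, and the collinearity graph is a Grassmann graph over $\mathbb{F}_q$.
\end{theo}

\begin{coro}\label{geometric}
Let $\Gamma$ have classical parameters $(D,q,q,q\qn{n-D})$, where $n\geq 2D$. If some set of Delsarte cliques covers every edge exactly once, then $q$ is a prime power and $\Gamma\cong J_q(n,D)$.
\end{coro}
\proof Take these cliques as lines. Each has $\beta+1$ points, and each point is on $r$ of them, so (i) holds. Lemma \ref{counts} with $i=2$ gives (ii) and (iii). Thus $\Gamma$ is a Grassmann graph over $\mathbb{F}_q$, and its diameter and valency identify it.\wbull

\section{Triple intersection numbers $[2,1,1]$}\label{SectTriple}

The aim of this section is to prove (\ref{intro}).

\begin{lemma}\label{degree}
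Let $d(x,v)=i\geq 2$ and $y\in\Gamma(x)\cap\Gamma_{i-1}(v)$. Let $e$ be the number of neighbours of $y$ in $\Gamma(x)\cap\Gamma_{i-1}(v)$. Then exactly $b^{i-2}e$ vertices of $\Gamma(v)\cap\Gamma_{i-1}(x)$ are at distance $i-1$ from $y$. In particular,
\[
e\leq (c_i-c_{i-1})/b^{i-2}.
\]
\end{lemma}
\proof The $c_i$ vertices of $\Gamma(v)\cap\Gamma_{i-1}(x)$ are at distance $i-2$, $i-1$ or $i$ from $y$. Exactly $c_{i-1}$ of them are at distance $i-2$. Let $f$ of them be at distance $i-1$, so that $f\leq c_i-c_{i-1}$. Theorem \ref{balanced} with $w=y$ reads
\[
1+\frac{e}{b}+\frac{c_i-1-e}{b^2}-\frac{c_{i-1}}{b^{i-2}}-\frac{f}{b^{i-1}}-\frac{c_i-c_{i-1}-f}{b^i}
=c_i\,\frac{(b^{-1}-b^{1-i})^2}{1-b^{-i}}.
\]
Multiplying by $b^i/(b-1)$ and collecting terms, we obtain
\[
b^{i-2}e-f=(b+1)\Big(c_{i-1}-c_i\,\frac{b^{i-2}-1}{b^i-1}-b^{i-2}\Big).
\]
The last factor equals
\[
\qn{i-1}\Big(1+\alpha\qn{i-2}\Big)-\qn{i-2}\Big(1+\alpha\qn{i-1}\Big)-b^{i-2}=0.
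\]
Hence $f=b^{i-2}e$.\wbull

\begin{theo}\label{bound}
Every edge $xy$ of $\Gamma$ satisfies {\rm (\ref{intro})}. In particular, if $\alpha=b=q$, then
\begin{equation}\label{boundq}
\sum_{z\in\Gamma(x)\cap\Gamma(y)} t(x,y,z)\leq q(\beta-q)\big((q+1)r-1\big).
\end{equation}
\end{theo}
\proof Put $p=p^1_{D-1,D}$. For a triangle $xyz$ we have
\[
[D-1,D,D]+[D-1,D,D-1]=p.
\]
By Theorem \ref{triple}(1) and the symmetry of $t$, it follows that
\[
[D,D-1,D-1]=p\,\qn{D-1}\,\frac{t(x,y,z)}{b_1}.
\]
The sum of the left-hand side over $z$ counts the pairs $(v,z)$ with
\[
v\in\Gamma_D(x)\cap\Gamma_{D-1}(y),\qquad z\in\Gamma(x)\cap\Gamma(y)\cap\Gamma_{D-1}(v).
\]
There are $p$ choices for $v$. For each of them, Lemma \ref{degree} allows at most $(c_D-c_{D-1})/b^{D-2}$ choices for $z$. This gives (\ref{intro}).

If $\alpha=b=q$, then $c_D-c_{D-1}=q^{D-1}(r+\qn{D-1})$, $\qn{D-1}=(r-1)/q$ and $b_1=(r-1)(\beta-q)$. Now (\ref{boundq}) follows.\wbull

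\begin{remark}
The right-hand side of {\rm (\ref{boundq})} equals $\big(q^2+q+\frac{q^2}{r-1}\big)b_1$, whereas the elementary bound is $(c_2-1)b_1=(q^2+2q)b_1$.
\end{remark}

\section{The Terwilliger polynomial and the local graphs}\label{SectLocal}

In this section, $\alpha=b=q$ and $\beta\geq qr$. Put $L=q(r-1)$. By Theorem \ref{poly}, the eigenvalues of $M$ on ${\bf 1}^\perp$ lie in
\begin{equation}\label{bands}
[-q,0]\cup[L,\beta-q].
\end{equation}

\begin{lemma}\label{gap}
For every triangle $xyz$, either $t(x,y,z)=0$ or $t(x,y,z)\geq L-q$.
\end{lemma}
\proof Put $t=t(x,y,z)$, $M=M(x)$ and $w=\hat y-\hat z$. Then $Mw=\chi_S-\chi_{S'}$, where $S$ and $S'$ are disjoint sets of size $t$ that contain neither $y$ nor $z$. Hence
\[
w^\top Mw=0,\qquad w^\top M^2w=2t,\qquad w^\top M^3w=(Mw)^\top M(Mw)\leq 2t^2.
\]
By (\ref{bands}), the matrix $M(M+qI)(M-LI)$ is positive semidefinite on ${\bf 1}^\perp$. Evaluating it at $w$ gives $2t^2-2t(L-q)\geq 0$.\wbull
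\medskip

For the remainder of the section, let $\beta=qr$, as for $J_q(2D,D)$. Put $\rho=r-q-1$. Then
\[
k=qr^2,\qquad a=2L+q,\qquad b_1=q(r-1)^2,\qquad b_2=q\rho^2.
\]

The spectrum of the local graphs was found by Gavrilyuk and Koolen \cite{GK18}. We include a short derivation of the part that we need.

\begin{lemma}\label{spectrum}
Every eigenvalue of $M$ on ${\bf 1}^\perp$ is $L$, $0$ or $-q$.
\end{lemma}
\proof Write the multiplicity of $L$ as $2r-1-g$. By (\ref{bands}), the other eigenvalues on ${\bf 1}^\perp$ have the form $-\nu$ with $0\leq\nu\leq q$. From ${\rm tr}\,M=k$ and ${\rm tr}\,M^2=ka$ we get
\[
\sum\nu=L(r-g),\qquad \sum\nu^2=L^2g.
\]
Thus $g\geq 0$. If $g=0$, then $\sum\nu^2=0\neq\sum\nu$, which is impossible. So $g\geq 1$. The inequality $\sum\nu^2\leq q\sum\nu$ reads $(r-1)g\leq r-g$. Hence $g=1$, equality holds, and every $\nu$ is $0$ or $q$.\wbull

\begin{lemma}\label{mu}
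Let $d(x,u)=2$ and $y\in\Gamma(x)\cap\Gamma(u)$. Then $y$ has exactly $2q$ neighbours $z$ in $\Gamma(x)\cap\Gamma(u)$, and the sum of $t(x,y,z)$ over these neighbours is $2qL$.
\end{lemma}
\proof Let $C$ and $B$ be the $(0,1)$-matrices with rows indexed by $\Gamma(x)$ and columns by $\Gamma_2(x)$ that record the pairs at distance $1$ and $3$, respectively. Modulo multiples of $J$, we have
\begin{gather*}
CC^\top\equiv -M^2+(a+1-c_2)M+b_1I,\qquad CB^\top\equiv -b_2M,\\
BB^\top\equiv\frac{b_2}{q+1}(M^2-q^2M).
\end{gather*}
The first two relations are direct counts, and the third follows from Theorem \ref{triple}. For a unit vector $w\perp{\bf 1}$ with $Mw=\eta w$, they give the following values.
\[
\begin{array}{c|ccc}
\eta & \|C^\top w\|^2 & \langle C^\top w,B^\top w\rangle & \|B^\top w\|^2\\ \hline
L & (q+1)\rho L & -q\rho^2L & q^2\rho^3L/(q+1)\\
0 & b_1 & 0 & 0\\
-q & q\rho^2 & q^2\rho^2 & q^3\rho^2
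\end{array}
\]
In each row the Cauchy--Schwarz inequality is an equality. So $B^\top w$ equals $C^\top w$ multiplied by $-q\rho/(q+1)$, $0$ or $q$, respectively.

Let ${\bf c}$ and ${\bf b}$ be the columns of $C$ and $B$ indexed by $u$. By the above, the left-hand sides of
\begin{align}
\rho M{\bf c}+M{\bf b}+(r-1){\bf b}&=(2q+1)\rho\,{\bf 1},\label{id1}\\
(M+qI)(M-LI){\bf b}&=2q^2\rho^2\,{\bf 1}\label{id2}
\end{align}
are orthogonal to every such $w$. By Lemma \ref{spectrum}, they are multiples of ${\bf 1}$. The stated constants follow by summing the entries, since ${\bf 1}^\top{\bf c}=(q+1)^2$ and ${\bf 1}^\top{\bf b}=q\rho^2$.

As $y\sim u$, the triangle inequality gives ${\bf b}_y=(M{\bf b})_y=0$. So (\ref{id1}) yields $(M{\bf c})_y=2q+1$, which is the first assertion. Since $x,y,u$ are arbitrary, any two distinct non-adjacent vertices of any local graph have exactly $2q$ common neighbours in it.

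Next, (\ref{id2}) gives $(M^2{\bf b})_y=2q^2\rho^2$. Applying $M$ to (\ref{id1}), we find
\[
(M^2{\bf c})_y=(2q+1)a-2q^2\rho.
\]
On the other hand, $(M^2)_{yz}$ equals $a$ if $z=y$, equals $a-t(x,y,z)$ if $z\sim y$, and equals $2q$ otherwise. The last case occurs for $q^2$ vertices $z$ of $\Gamma(x)\cap\Gamma(u)$. Therefore
\[
(M^2{\bf c})_y=(2q+1)a-\sum_z t(x,y,z)+2q^3,
\]
and the sum equals $2q^2(\rho+q)=2qL$.\wbull
\medskip

The {\it $q$-clique extension of the $(r\times r)$-grid} has as vertices the triples $(i,j,h)$ with $1\leq i,j\leq r$ and $1\leq h\leq q$. Two distinct triples are adjacent if they lie in the same {\it row} (same $i$) or the same {\it column} (same $j$). Its spectral characterization has been studied for large $r$, see \cite{GK18,HKR}. Lemmas \ref{gap} and \ref{mu} allow us to recognize it for all the values of $r$ that occur here.

\begin{theo}\label{grid}
If $\Gamma$ has classical parameters $(D,q,q,qr)$, then every local graph of $\Gamma$ is the $q$-clique extension of the $(r\times r)$-grid.
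\end{theo}
\proof Fix an edge $xy$, and let $m$ be the size of the twin class of $y$ in $\Gamma(x)$. In the sums below, $z$ runs over the $a-m$ neighbours of $y$ in $\Gamma(x)$ that are not twins of $y$. Put $t_z=t(x,y,z)$ and $p_z=L-t_z$.

There are $b_1$ vertices at distance $2$ from $y$ in $\Gamma(x)$, and each has $2q$ common neighbours with $y$ in $\Gamma(x)$. So $\sum t_z=2qb_1=2L^2$. Now sum the second assertion of Lemma \ref{mu} over the $b_1$ vertices $u\in\Gamma(y)\cap\Gamma_2(x)$. Each $z$ is adjacent to $t_z$ of them, so $\sum t_z^2=2qLb_1=2L^3$. With $j=q-m$, these equations become
\begin{equation}\label{moments}
\sum p_z=jL,\qquad \sum p_z^2=jL^2.
\end{equation}
In particular, $j\geq 0$. We claim that $j=0$. Suppose that $j\geq 1$, and note that $p_z\leq q$ by Lemma \ref{gap}.

Let $D=3$. By Theorem \ref{triple}(1), the number $t_zb_2/(q+1)=t_zq^5/(q+1)$ is an integer. So $q+1$ divides $t_z$. It also divides $L=q^2(q+1)$, and hence it divides $p_z$. Thus $p_z\leq 0$ for all $z$, contrary to (\ref{moments}).

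Let $D\geq 4$, so that $L\geq q^4+q^3+q^2$. Given $z$, choose $u\in\Gamma_2(x)$ adjacent to $y$ and $z$. The $2q$ neighbours $z'$ of $y$ in $\Gamma(x)\cap\Gamma(u)$ are not twins of $y$, as they are adjacent to $u$. By Lemma \ref{mu}, their values $p_{z'}$ add up to $0$. Hence $p_z\geq -P$, where $P=q(2q-1)$. By (\ref{moments}),
\[
0\leq\sum(q-p_z)(p_z+P)=qP(2L+j)-jL(L+P-q).
\]
Dividing by $jL$ and using $qP\leq L$, we obtain $L+P-q\leq 2qP+1$. That is, $L\leq 4q^3-4q^2+2q+1$. This is impossible, since $q^4-3q^3+5q^2-2q-1>0$ for $q\geq 2$.

So $m=q$, and $t_z=L$ for all $z$ by (\ref{moments}). It follows that $\Gamma(x)$ modulo twins is a strongly regular graph with parameters $(r^2,2(r-1),r-2,2)$. As $r\geq 7$, this graph is the $(r\times r)$-grid by Shrikhande's theorem \cite{Shrikhande}.\wbull

\section{The Grassmann graphs}\label{SectGrass}

Metsch obtained the following result.

\begin{theo}[\cite{Metsch}]
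The graph $J_q(n,D)$, $n\geq 2D\geq 6$, is determined by its intersection array, except possibly when:
\begin{itemize}
\item[(i)] $n=2D$ or $n=2D+1$,
\item[(ii)] $n=2D+2$ and $q\in\{2,3\}$,
\item[(iii)] $n=2D+3$ and $q=2$.
\end{itemize}
\end{theo}

For every prime power $q$, the twisted Grassmann graph of Van Dam and Koolen \cite{vDK} has the intersection array of $J_q(2D+1,D)$ without being isomorphic to it. Gavrilyuk and Koolen \cite{GK18} characterized $J_q(2D,D)$ for $D\geq 9$ if $q=2$, for $D\geq 8$ if $q=3$, for $D\geq 7$ if $4\leq q\leq 6$, and for $D\geq 6$ if $q\geq 7$. Koolen, Lv and Gavrilyuk \cite{KLG} settled case (iii). The following theorem covers case (ii) and the smaller diameters for $n=2D$. Its proof does not use the earlier characterizations.

\begin{theo}\label{main}
Let $q\geq 2$, $D\geq 3$ and $n\geq 2D$ be integers with $n\neq 2D+1$. If a distance-regular graph $\Gamma$ has classical parameters $(D,q,q,q\qn{n-D})$, then $q$ is a prime power and $\Gamma\cong J_q(n,D)$.
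\end{theo}

\begin{coro}\label{maincoro}
The Grassmann graph $J_q(n,D)$, $n\geq 2D\geq 6$, is determined as a distance-regular graph by its intersection array if and only if $n\neq 2D+1$.
\end{coro}

As in \cite{Metsch}, the plan is to find a set of cliques to which Theorem \ref{RCStheo} applies. In the rest of the paper, $\Gamma$ satisfies the hypothesis of Theorem \ref{main}, and $L=q(r-1)$.

When $n=2D$, every edge lies in two Delsarte cliques, and we must choose between them consistently. We do this by a triangulation argument of the kind used by Munemasa and Shpectorov \cite{MS}.

\begin{lemma}\label{square}
If $n=2D$, then some set of Delsarte cliques covers every edge of $\Gamma$ exactly once.
\end{lemma}
\proof By Theorem \ref{grid}, the maximal cliques through a vertex $x$ form two classes, given by the rows and the columns of $\Gamma(x)$. All of them are Delsarte cliques. Every edge $xy$ lies in exactly two of them, and these belong to different classes both at $x$ and at $y$.

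A {\it colouring at $x$} assigns two different colours, red and blue, to the two classes. Colourings at adjacent vertices $x,y$ {\it agree} if they give the same colours to the cliques containing $xy$. Every triangle lies in a maximal clique. So if colourings at its vertices agree along two of its edges, they agree along the third.

Fix a vertex $u$. For $x\in\Gamma_i(u)$, $i\geq 1$, put $C=\Gamma(x)\cap\Gamma_{i-1}(u)$. By Lemma \ref{counts}, $C$ meets exactly $\qn{i}$ rows and $\qn{i}$ columns of $\Gamma(x)$, each in $\qn{i}$ vertices. The number of vertices outside these rows and columns is $q(r-\qn{i})^2=b_i$, so they are precisely the vertices of $\Gamma(x)\cap\Gamma_{i+1}(u)$. This has two consequences:
\begin{itemize}
\item[(a)] every neighbour of $x$ in $\Gamma_i(u)$ has a neighbour in $C$;
\item[(b)] $\Gamma(x)\cap\Gamma_{i+1}(u)$ is a union of twin classes of $\Gamma(x)$.
\end{itemize}
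Suppose that $C$ contains distinct twins $y,y'$. Then $i\geq 2$, and $x$ and $y'$ are twins in $\Gamma(y)$. But $d(x,u)=i$ and $d(y',u)=i-1$, which contradicts (b) at $y$. Hence $C$ contains exactly one vertex from the intersection of each of its rows with each of its columns. In particular, $C$ is connected.

Choose a colouring at $u$, and extend it by induction on $i$. At $x\in\Gamma_i(u)$, take the colouring that agrees with the colouring at one vertex of $C$. As $C$ is connected, it agrees with the colourings at all vertices of $C$. By (a), the colourings also agree along the edges inside $\Gamma_i(u)$.

In the end, every maximal clique has the same colour at all its vertices, and the red cliques cover every edge exactly once.\wbull
\medskip

Now let $n\geq 2D+2$, so that $\beta\geq q\qn{D+2}=q^3r+q^2+q$. Put $\gamma=c_2-1=q^2+2q$. We call a maximal clique of $\Gamma$ a {\it line} if it has more than $1+(a+\gamma)/2$ vertices.

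\begin{lemma}\label{lines}
If $n\geq 2D+2$, then every edge of $\Gamma$ lies in exactly one line.
\end{lemma}
\proof Fix an edge $xy$, and put $W=\{y\}\cup(\Gamma(x)\cap\Gamma(y))$, so that $|W|=a$. Two non-adjacent vertices of $W$ have at most $\gamma$ common neighbours in $W$, since $x$ is a further one. Hence two distinct maximal cliques of $W$ share at most $\gamma$ vertices, and $xy$ lies in at most one line.

Suppose that $xy$ lies in no line. Then every clique of $W$ has at most $(a+\gamma)/2$ vertices. For $z\in W$, let $t_z$ be the number of vertices of $W\setminus\{z\}$ not adjacent to $z$. Thus $t_y=0$, and $t_z=t(x,y,z)$ for $z\neq y$. Put
\[
T=\{z\in W\mid t_z=0\},\qquad m=|T|,\qquad \Sigma=\sum_{z\in W}t_z.
\]
As $W$ is not a clique, $1\leq m\leq\gamma$. By Lemma \ref{gap}, every $z\in W\setminus T$ satisfies $t_z\geq q(r-2)\geq\gamma$. We will show that $\Sigma$ violates (\ref{boundq}).
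\smallskip

{\it Step 1: non-adjacent pairs.} Let $z,w\in W$ be distinct and non-adjacent, and put $\mu=|\Gamma(x)\cap\Gamma(z)\cap\Gamma(w)|\leq\gamma$. Comparing the closed neighbourhoods of $z$ and $w$ in $W$, we get $t_z+t_w\geq a-\mu$.

If $(q,n,D)=(2,8,3)$, we can say more. Here $a=74$, $\gamma=8$ and $b_2/(q+1)=224/3$. Since $[2,3,3]$ is an integer, Theorem \ref{triple} shows that $3$ divides $t_z$, $t_w$ and $\mu-70$. So $\mu\leq 7$ and $t_z+t_w\geq 67$, and therefore $t_z+t_w\geq 69$.

Put $\delta=3/2$ in this case and $\delta=0$ otherwise, and let $\tau=(a-\gamma)/2+\delta$. In all cases,
\begin{equation}\label{pair}
t_z+t_w\geq 2\tau.
\end{equation}

{\it Step 2: a matching.} Let $Z=\{z\in W\setminus T\mid t_z<\tau\}$. By (\ref{pair}), $Z\cup T$ is a clique. Extend it to a maximal clique $K$ of $W$, and put $R=W\setminus K$ and $N=|R|$. Then $N\geq(a-\gamma)/2$. Every vertex of $R$ has at most $\gamma$ neighbours in $K$, and so at most $\gamma-m$ neighbours in $Z$.

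Let $Z'$ consist of $\min(|Z|,N)$ vertices of $Z$ with the smallest values of $t_z$. Consider a non-empty subset $Y\subseteq Z'$. If $|Y|>\gamma-m$, then all $N\geq|Y|$ vertices of $R$ have a non-neighbour in $Y$. If $|Y|\leq\gamma-m$, then a single vertex of $Y$ already has at least $\gamma\geq|Y|$ non-neighbours in $R$. By Hall's theorem, we can match the vertices of $Z'$ with distinct non-neighbours in $R$.

Each matched pair contributes at least $2\tau$ to $\Sigma$. Each unmatched vertex outside $Z\cup T$ contributes at least $\tau$. It remains to consider $Z\setminus Z'$. If this set is non-empty, then $|Z'|=N$ and
\[
|Z\setminus Z'|\leq a-m-2N\leq\gamma-m.
\]
Moreover, there are at least $N(N-\gamma+m)$ non-adjacent pairs between $Z'$ and $R$. By the choice of $Z'$, every $z\in Z\setminus Z'$ then has $t_z\geq N-\gamma+m\geq\tau-(\gamma-m+\delta)$. We conclude that
\begin{equation}\label{lower}
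\Sigma\geq(a-m)\tau-(\gamma-m)(\gamma-m+\delta).
\end{equation}

{\it Step 3: the case $q\geq 3$ or $n\geq 2D+3$.} Here $\delta=0$. Also $a\geq q^3r\geq 3\gamma$, so $\tau\geq\gamma$. Thus (\ref{lower}) gives
\[
\Sigma\geq(a-\gamma)\tau=(a-\gamma)^2/2.
\]
Note that $a-\gamma=\beta+qr-q^2-3q>\beta-q$. If $q\geq 3$, then
\[
a-\gamma\geq(q^3+q)r-2q>2q\big((q+1)r-1\big).
\]
If $q=2$, then $\beta\geq 16r+14$, and again $a-\gamma\geq 18r+4>4(3r-1)$. In both cases $\Sigma>q(\beta-q)((q+1)r-1)$, contrary to (\ref{boundq}).
\smallskip

{\it Step 4: the case $q=2$ and $n=2D+2$.} Now $\beta=8r+6$, $a=10r+4$, $\gamma=8$ and $\tau=5r-2+\delta$. The bound (\ref{boundq}) becomes
\begin{equation}\label{upper}
\Sigma\leq 48r^2+8r-8.
\end{equation}

We first show that $m\leq 2$. By (\ref{bands}), $M(x)+2I$ is positive semidefinite. Its Gram matrix on the vectors $\chi_T$ and $\chi_{W\setminus T}$ is
\[
\begin{pmatrix} m(m+2) & m(a-m)\\ m(a-m) & (a-m)(a-m+2)-\Sigma\end{pmatrix}.
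\]
Since the determinant is non-negative,
\[
(m+2)\Sigma\leq 2(a-m)(a+2).
\]
The term subtracted in (\ref{lower}) is less than $60$, while $a-m\geq 66$. So $\Sigma>(a-m)(5r-3)$, and hence $(m+2)(5r-3)<20r+12$. As $r\geq 7$, this forces $m\leq 2$.

If $D\geq 4$, then $r\geq 15$, and (\ref{lower}) gives
\[
\Sigma\geq(10r+2)(5r-2)-49=50r^2-10r-53.
\]
This exceeds the right-hand side of (\ref{upper}) by $2r^2-18r-45>0$.

If $D=3$, then (\ref{lower}) gives $\Sigma>72\cdot\frac{69}{2}-60=2424$, whereas (\ref{upper}) gives $\Sigma\leq 2400$. This last contradiction proves the lemma.\wbull
\medskip

It remains to show that the lines have the right size. Comparing the numbers of points and lines in order to locate the smallest eigenvalue is a standard device, see for example \cite{Survey}. We add a rank estimate that deals with all vertices at once.

\begin{lemma}\label{delsarte}
If $n\geq 2D+2$, then every line is a Delsarte clique.
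\end{lemma}
\proof Let $v=|V(\Gamma)|$, and let $r_x$ be the number of lines through $x$. By the Delsarte bound, $r_x\geq r$, with equality if and only if all lines through $x$ are Delsarte cliques. Every line has more than $1+\beta/2>4r$ vertices, so $r_x<2r$. Counting incidences, we see that every non-empty set $X$ of vertices contains fewer than $|X|/2$ lines.

Let $U$ be the space of real vectors whose sum over every line is zero. Then $\dim U>v/2$. By Lemma \ref{lines}, the adjacency matrix $A$ of $\Gamma$ satisfies
\[
A+{\rm diag}(r_x)=\sum_\ell\chi_\ell\chi_\ell^\top,
\]
where $\ell$ runs over all lines. So every $f\in U$ satisfies
\[
0\leq f^\top(A+rI)f=-\sum_x(r_x-r)f_x^2\leq 0.
\]
Hence $Ef=f$, and $f$ vanishes on $X:=\{x\mid r_x>r\}$. In particular, ${\rm rank}\,E>v/2$, so the constant diagonal entry of $E$ exceeds $1/2$.

Suppose that $X\neq\emptyset$. The lines that are not Delsarte cliques lie inside $X$, and $E\chi_\ell=0$ for all other lines. Therefore the orthogonal complement of $U$ in the image of $E$ is spanned by fewer than $|X|/2$ vectors $E\chi_\ell$. This complement contains $E\hat x$ for every $x\in X$. Thus the principal submatrix of $E$ on $X$ has rank less than $|X|/2$. However, its eigenvalues are at most $1$ and its trace exceeds $|X|/2$, a contradiction. So $X=\emptyset$.\wbull
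\medskip

Theorem \ref{main} follows from Corollary \ref{geometric}, using Lemma \ref{square} if $n=2D$, and Lemmas \ref{lines} and \ref{delsarte} if $n\geq 2D+2$. Corollary \ref{maincoro} follows from Theorem \ref{main} and the existence of the twisted Grassmann graphs.

\end{document}
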